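\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\vac}{\mathbf 1}
\newcommand{\fsub}{f_{\mathrm{sub}}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[Critical level duality from the Kleinian singularity]
{Critical level Feigin--Semikhatov duality\\ from the Kleinian singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

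\begin{abstract}
Creutzig, Dai and Song proved that the centerless critical level subregular
$W$-algebras of types $A$ and $B$ are torus orbifolds of a free field
superalgebra tensored with a lattice vertex superalgebra, and that relative
semi-infinite cohomology inverts this construction. We give a short proof
that treats both types at once. We first split off the lattice, and then
identify the remaining factor from the equation $xy=j^N$ of the subregular
surface singularity. The proof uses no characters, no duality at generic
level and no explicit operator products, and it needs neither the freeness of
the $W$-algebra over its center nor the simplicity of the centerless
quotient. The same splitting gives the equivalence of module categories.
\end{abstract}

\maketitle

\section{Introduction}

Feigin--Frenkel duality identifies the principal $W$-algebras of two
Langlands dual Lie algebras at reciprocal shifted levels \cite{FF}. When one
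level is critical the other is infinite, and the duality describes the center
of the affine vertex algebra. For a subregular nilpotent element the dual
object is a principal $W$-superalgebra. This was predicted in type $A$ by
Feigin and Semikhatov \cite{FS} and proved in types $A$ and $B$, away from the
critical level, by Creutzig, Genra and Nakatsuka \cite{CGN}. It was recast in
terms of relative semi-infinite cohomology in \cite{CGNS}. The critical level
was treated by Creutzig, Dai and Song \cite{CDS}. The purpose of this paper is
to give a simpler proof of their result.

\subsection{The duality at the critical level}

Throughout, $(\g_1,\g_2)$ is one of the pairs
\[
(\mathfrak{sl}_N,\mathfrak{sl}_{N|1}),\quad N\geq2,
\qquad\text{or}\qquad
(\mathfrak{so}_{2n+1},\mathfrak{osp}_{2|2n}),\quad N=2n\geq2.
\]
Let $W_{-h^\vee}(\g_1,\fsub)$ be the centerless subregular $W$-algebra of
$\g_1$ at the critical level, and let $W_\infty(\g_2)$ be the centerless large
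level limit of the principal $W$-superalgebra of $\g_2$. The definitions are
recalled in Sections~\ref{sec:W} and~\ref{sec:limit}.

\begin{theorem}[{\cite[Theorem 1.2]{CDS}}]\label{thm:main}
There are isomorphisms of vertex superalgebras
\begin{align}
\bigl(W_\infty(\g_2)\otimes V_{\sqrt{-1}\Z}\bigr)^{\C^*}
&\cong W_{-h^\vee}(\g_1,\fsub),\label{eq:main1}\\
H^{\rel,0}\bigl(\mathfrak{gl}_1,W_{-h^\vee}(\g_1,\fsub)\otimes V_\Z\bigr)
&\cong W_\infty(\g_2).\label{eq:main2}
\end{align}
The relative cohomology vanishes in all other degrees.
\end{theorem}

The algebra $W_\infty(\g_2)$ is a free field algebra $F_N$ on two odd
generators. The proof in \cite{CDS} starts with \eqref{eq:main2}. It embeds
$F_N$ in the cohomology, using the known operator products in type $A$ and a
separate argument, based on Arakawa's simplicity theorem, in type $B$. It then
proves surjectivity by comparing Euler characters. That step needs the
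freeness of the $W$-algebra over its center and two $q$-series identities,
which are derived from the duality at generic level.

We start with \eqref{eq:main1} instead. The algebra
$W=W_{-h^\vee}(\g_1,\fsub)$ contains a Heisenberg field $J$ of level $-1$ with
integral charges. For this reason alone,
$W=(\Omega\otimes V_{\sqrt{-1}\Z})^{\C^*}$ for some vertex superalgebra
$\Omega$. To identify $\Omega$ we use one fact: Zhu's $C_2$-algebra of $W$ is
the ring $\C[j,x,y]/(xy-j^N)$ of the Kleinian singularity. Its three
generators show that $\Omega$ is generated by two odd fields. The relation
shows that their operator product is a scalar pole, and $xy\neq0$ shows that
the scalar is nonzero. So $\Omega=F_N$, and no dimension count is needed. The
isomorphism \eqref{eq:main2} then follows because the relative cohomology of
two opposite lattice algebras is a group algebra.

\subsection{Consequences for representation theory}

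Let $L$ be a nondegenerate integral lattice, $\bar L=\sqrt{-1}L$ its opposite,
and $T=\operatorname{Hom}(L,\C^*)$. For an $L$-graded vertex superalgebra
$V^1$ put $V^2=(V^1\otimes V_L)^T$. Fix $\mu$ in the dual lattice $L^*$. Let
$\cC_1$ be the category of $L$-graded $V^1$-modules with grading-preserving
maps. Let $\cC_2^\mu$ be the category of $V^2$-modules that are direct sums of
Heisenberg Fock modules with momenta in $\mu+L$. Define
\[
\cF_\mu(M)=(M\otimes V_{\mu+L})^T,\qquad
\cG_\mu(M')=H^{\rel,0}(M'\otimes V_{\bar\mu+\bar L}).
\]
The second main result of \cite{CDS} comes out of the same two steps.

\begin{theorem}[{\cite[Theorem 1.4]{CDS}}]\label{thm:cat}
The functors $\cF_\mu$ and $\cG_\mu$ are mutually quasi-inverse equivalences
between the abelian categories $\cC_1$ and $\cC_2^\mu$. If $\sigma_\mu^*$
denotes spectral flow by $\mu$, then $\sigma_\mu^*\cF_0(M)\cong\cF_\mu(M)$
naturally in $M\in\cC_1$.
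\end{theorem}

\subsection{Earlier work}

For $\g_1=\mathfrak{sl}_2$, the lattice realization goes back to Adamovi\'c
\cite{A}. Removing Heisenberg exponentials from vertex operators is the
$Z$-algebra method of Lepowsky and Wilson \cite{LW}. It was applied to
$\widehat{\mathfrak{sl}}_2$ at the critical level in \cite{DJM}. Dong and
Lepowsky \cite{DL}, and in general Li \cite{L2}, showed that the Heisenberg
vacuum space of a vertex operator algebra is a generalized vertex algebra.
Proposition~\ref{prop:split} is the form this takes for an integral lattice,
and \cite[Section 4]{CDS} has a cohomological version of it. We prove it
directly, without a conformal vector. The Fock space calculation in
Section~\ref{sec:BRST} is standard \cite{FGZ,CGNS}, and we include its proof.
The link between $W$ and the Slodowy slice is taken from Arakawa \cite{Ar}.
The observation that the low weight coefficients of the charged operator
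product lie in the Heisenberg algebra is already used in
\cite[Section 6]{CDS}. What is new here is the argument of
Section~\ref{sec:duality}, which obtains the whole duality from the Kleinian
equation once the lattice has been split off.

\section{Background}

\subsection{Conventions}

We work over $\C$. Modules are weak, untwisted and $\Z_2$-graded, and
morphisms are even. We write $p(a)$ for parity and $\partial$ for translation.
We use the Jacobi identity in the following standard equivalent form
\cite{FB,LL}.

\begin{itemize}
\item[(J)] For homogeneous $a,b\in V$ and $u\in M$, the three series
\[
Y_M(a,z)Y_M(b,w)u,\quad
(-1)^{p(a)p(b)}Y_M(b,w)Y_M(a,z)u,\quad
Y_M(Y(a,z-w)b,w)u
\]
are the expansions in $M((z))((w))$, $M((w))((z))$ and $M((w))((z-w))$ of one
element of $M[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$.
\end{itemize}
Thus a module is an even map $Y_M:V\otimes M\to M((z))$ that satisfies (J) and
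$Y_M(\vac,z)=\mathrm{id}$. A vertex superalgebra is the case $M=V$, with the
further axiom $Y(a,z)\vac\in a+zV[[z]]$.

Let $C_2(V)$ be the span of the vectors $(\partial a)_{(-1)}b$. For a vertex
algebra $V$, the $(-1)$-st product makes $R_V=V/C_2(V)$ a commutative algebra.

\subsection{Free fields and lattices}

Let $F_N$ be the vertex superalgebra freely generated by odd fields $X^\pm$ of
charges $\pm1$, with
\begin{equation}\label{eq:FN}
X^+(z)X^-(w)\sim c\,(z-w)^{-N-1},\qquad X^\pm(z)X^\pm(w)\sim0,
\end{equation}
where $c\neq0$. The value of $c$ can be changed by rescaling $X^+$. As a
space, $F_N$ is the exterior algebra on the modes $X^\pm_{(n)}$, $n<0$. Since
$[X^+_{(m)},X^-_{(n)}]=c\binom mN\delta_{m+n,N-1}$, the modes $X^\pm_{(m)}$
with $m\geq N$ act as nonzero multiples of all the partial derivatives. So
$F_N$ is irreducible over itself. Consequently, \emph{every nonzero vertex
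superalgebra generated by two odd fields satisfying \eqref{eq:FN} with
$c\neq0$ is isomorphic to $F_N$.}

For a nondegenerate integral lattice $L$ put $\h=L\otimes_\Z\C$. Let $\pi_\nu$
be the Fock module with highest weight vector $e^\nu$, on which $h_{(0)}$ acts
by $(h,\nu)$. For $\mu\in L^*$, the space
$V_{\mu+L}=\bigoplus_{\lambda\in L}\pi_{\mu+\lambda}$ is a module over the
lattice vertex superalgebra $V_L$. Its summand $\pi_{\mu+\lambda}$ has
$T$-character $\lambda$ and parity $(\lambda,\lambda)\bmod2$. On this summand,
for $\alpha\in L$,
\begin{equation}\label{eq:lattice}
Y(e^\alpha,z)=\pm z^{(\alpha,\mu+\lambda)}E^-_\alpha(z)E^+_\alpha(z)S_\alpha,
\qquad
E^\pm_\alpha(z)=\exp\Bigl(-\sum_{\pm n>0}\frac{\alpha_{(n)}}{n}z^{-n}\Bigr).
\end{equation}
Here the sign is the cocycle, which depends only on $\alpha$ and $\lambda$.
The operator $S_\alpha$ sends $e^\nu$ to $e^{\nu+\alpha}$ and commutes with
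the nonzero Heisenberg modes. For an $L$-graded space $M$ we have
$(M\otimes V_{\mu+L})^T=\bigoplus_\lambda M_\lambda\otimes\pi_{\mu-\lambda}$.

\subsection{Subregular $W$-algebras}\label{sec:W}

Let $D$ be the set of degrees of the basic invariants of $\g_1$. So
$D=\{2,3,\dots,N\}$ in type $A$ and $D=\{2,4,\dots,N\}$ in type $B$. The
element $\fsub$ is principal in the subalgebra $\mathfrak{sl}_{N-1}$,
respectively $\mathfrak{so}_{N-1}$. Let $J$ span the complementary
$\mathfrak{gl}_1$, respectively $\mathfrak{so}_2$, normalized so that
$\operatorname{ad}J$ has eigenvalues $0,\pm1$. The eigenspaces for $\pm1$ are
irreducible of dimension $N-1$ under the $\mathfrak{sl}_2$-triple of $\fsub$.

Let $W^{\mathrm{cr}}=W^{-h^\vee}(\g_1,\fsub)$ be the universal $W$-algebra at
the critical level. It is graded by \emph{weight} (for the Dynkin grading) and
by \emph{charge}, the eigenvalue of $J_{(0)}$. Its center is the
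Feigin--Frenkel center, and
\[
W=W_{-h^\vee}(\g_1,\fsub)
\]
is the quotient by the ideal generated by the central elements of positive
weight \cite{Ar}. We use three published facts.

\begin{itemize}
\item[(W1)] \cite[Theorems 2.1(c) and 4.1]{KW} The algebra $W^{\mathrm{cr}}$
is freely generated by even fields: $J$ of weight $1$, fields $G^\pm$ of
weight $N/2$ and charge $\pm1$, and one neutral field $U_d$ of weight $d$ for
each $d\in D\setminus\{N\}$. The level of $J$ is $-1$.

Indeed, at level $k$ the cited formula gives $(k+h^\vee)(J|J)-\tau/2$, where
$\tau$ is the trace of $(\operatorname{ad}J)^2$ on the part of $\g_1$ of
Dynkin degree $0$ or $\frac12$. Each of the two charged
$\mathfrak{sl}_2$-modules meets this part in a line, so $\tau=2$.

\item[(W2)] \cite{FF,DK}, see \cite[Section 2]{Ar}. The algebra
$R_{W^{\mathrm{cr}}}$ is the polynomial ring on the classes $j,x,y,u_d$ of
$J,G^+,G^-,U_d$, and is the ring of functions on the Slodowy slice $\mathbb S$
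at $\fsub$. The Feigin--Frenkel center is generated, as a differential
algebra, by elements of weights $d\in D$ whose classes $p_d$ are the
restrictions to $\mathbb S$ of the basic invariants. Hence
\[
R_W=\C[j,x,y,u_d]/(p_d:d\in D)=\C[\mathbb S\cap\mathcal N],
\]
where $\mathcal N$ is the nilpotent cone.

\item[(W3)] \cite{Br,Sl}, see also \cite{P}. The scheme
$\mathbb S\cap\mathcal N$ is a reduced irreducible surface with a Kleinian
singularity at the origin $\fsub$. In particular its tangent space there has
dimension three.
\end{itemize}

\section{Relative semi-infinite cohomology}\label{sec:BRST}

Write $h\mapsto\bar h$ for the identification of $L$ with $\bar L$, so that
$(\bar h,\bar h')=-(h,h')$. For an orthonormal basis $h^i$ of $\h$, the
currents $K^i=h^i+\bar h^i$ have regular operator products with one another.
Let $\mathcal E$ be the ghost system with odd generators
$b^i(z)=\sum b^i_mz^{-m-1}$ and $c^i(z)=\sum c^i_mz^{-m}$, of weights $1,0$
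and cohomological degrees $-1,1$. For a module $M$ over these currents,
$H^{\rel}(M)$ is the cohomology of
\[
Q=\sum_{i,m}c^i_{-m}K^i_{(m)}
\]
on the joint kernel of the $K^i_{(0)}$ and $b^i_0$ in $M\otimes\mathcal E$.
Since $Q$ is a derivation, the cohomology of a vertex superalgebra is a vertex
superalgebra, and it acts on the cohomology of each module.

\begin{prop}\label{prop:BRST}
Let $V^1$ be an $L$-graded vertex superalgebra, $M$ an $L$-graded
$V^1$-module and $\mu\in L^*$. There are isomorphisms
\[
H^{\rel,p}\bigl((V^1\otimes V_L)^T\otimes V_{\bar L}\bigr)\cong\delta_{p,0}V^1,
\qquad
H^{\rel,p}\bigl((M\otimes V_{\mu+L})^T\otimes V_{\bar\mu+\bar L}\bigr)
\cong\delta_{p,0}M,
\]
of vertex superalgebras and of graded modules. The second is natural in $M$.
\end{prop}

\begin{proof}
The relative complex of $\pi_\nu\otimes\pi_{\bar\nu'}$ is zero unless
$\nu=\nu'$. In that case put $P^i=(h^i-\bar h^i)/2$. The complex is the free
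supercommutative algebra on $K^i_{(-m)},P^i_{(-m)},b^i_{-m},c^i_{-m}$,
$m\geq1$, applied to $e^\nu\otimes e^{\bar\nu}$. The differential is the
derivation with $b^i_{-m}\mapsto K^i_{(-m)}$ and
$P^i_{(-m)}\mapsto m\,c^i_{-m}$. This is a Koszul complex, so its cohomology
is spanned by $[e^\nu\otimes e^{\bar\nu}]$.

Hence $A_\mu=H^{\rel}(V_{\mu+L}\otimes V_{\bar\mu+\bar L})$ has the basis
$[e^\nu\otimes e^{\bar\nu}]$, $\nu\in\mu+L$. These classes are even, of degree
zero and of weight zero. As $\partial$ raises weight, it vanishes on $A_0$. So
$A_0$ is an ordinary commutative algebra and $A_\mu$ is an ordinary module
over it. By \eqref{eq:lattice}, the basis vectors of $A_0$ indexed by
$\lambda$ and $-\lambda$ have product $\pm\vac$. Monomials in those indexed by
a basis of $L$ therefore identify $A_0$ with the group algebra
$\C[L]=\bigoplus_\lambda\C t^\lambda$. Each graded piece of $A_\mu$ is a line,
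so $A_\mu$ is free of rank one on $[e^\mu\otimes e^{\bar\mu}]$.

The differential commutes with $T$ and does not act on $V^1$ or $M$. So the
two cohomologies in the statement are $(V^1\otimes\C[L])^T$ and
$(M\otimes\C[L])^T$. The isomorphisms send a vector $v$ of degree $\lambda$ to
$v\otimes t^{-\lambda}$.
\end{proof}

\section{Splitting off the lattice}

\subsection{The vacuum space}

\begin{prop}\label{prop:split}
Let $V$ be a vertex superalgebra containing the Heisenberg vertex algebra
$\pi_0$ of $\h$, let $M$ be a $V$-module, and let $\mu\in L^*$. Suppose that,
as $\pi_0$-modules,
\[
V=\bigoplus_{\lambda\in L}\Omega_\lambda(V)\otimes\pi_{-\lambda},\qquad
M=\bigoplus_{\lambda\in L}\Omega_\lambda(M)\otimes\pi_{\mu-\lambda}.
\]
Then $\Omega(V)=\bigoplus\Omega_\lambda(V)$ has a unique structure of
$L$-graded vertex superalgebra, and $\Omega(M)=\bigoplus\Omega_\lambda(M)$ has
a unique structure of graded $\Omega(V)$-module, for which
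\[
V=(\Omega(V)\otimes V_L)^T,\qquad M=(\Omega(M)\otimes V_{\mu+L})^T.
\]
\end{prop}

\begin{proof}
Give the multiplicity spaces the parities that make the two decompositions
even. Everything said about $M$ below applies also to $V$, with $\mu=0$.

Let $a\in\Omega_\alpha(V)$ and $v=a\otimes e^{-\alpha}$. The commutator
formula gives $[h_{(n)},Y_M(v,z)]=-(h,\alpha)z^nY_M(v,z)$ for all $n$. Hence
\[
E^-_{-\alpha}(z)^{-1}\,Y_M(v,z)\,E^+_{-\alpha}(z)^{-1}
\]
commutes with the nonzero Heisenberg modes and shifts momenta by $-\alpha$. It
is a well defined field, because the last factor applied to any vector is a
polynomial in $z^{-1}$. Each of its coefficients is thus a map of multiplicity
spaces tensored with $S_{-\alpha}$. Comparing with \eqref{eq:lattice}, we get
a unique field $Z(a,z)$ on $\Omega(M)$, of degree $\alpha$, such that
\begin{equation}\label{eq:factor}
Y_M(a\otimes s,z)(u\otimes t)=(-1)^{p(s)p(u)}\,Z(a,z)u\otimes Y(s,z)t
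\end{equation}
for $s=e^{-\alpha}$. Then \eqref{eq:factor} holds for every
$s\in\pi_{-\alpha}$. Indeed, replacing $s$ by $h_{(-n-1)}s$ replaces the field
on each side by its normally ordered product with $\partial^nh(z)/n!$.

Formula \eqref{eq:factor} is the definition of the tensor product, so it
remains to check the axioms for $Z$. Write $\vac=\vac\otimes e^0$. Then
$Z(\vac,z)=\mathrm{id}$. Taking the coefficient of $e^{-\alpha}$ in
$Y(v,z)\vac$ gives $Z(a,z)\vac\in a+z\Omega(V)[[z]]$.

For (J), let $a\in\Omega_\alpha(V)$, $b\in\Omega_\beta(V)$ and
$u\in\Omega_\gamma(M)$, and put $s=e^{-\alpha}$, $s'=e^{-\beta}$,
$t=e^{\mu-\gamma}$. By \eqref{eq:factor}, each of the three series in (J) for
$(a\otimes s,b\otimes s',u\otimes t)$ is the product of the corresponding
series for $(a,b,u)$ and for $(s,s',t)$. The sign is the same in all three
cases, namely $(-1)^{p(s)p(b)+p(s)p(u)+p(s')p(u)}$. Take the coefficient of
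$e^{\mu-\alpha-\beta-\gamma}$ in the lattice factor. By \eqref{eq:lattice} and
(J) for $V_{\mu+L}$, the three lattice series become the three expansions of
\[
\pm(z-w)^{(\alpha,\beta)}z^{(\alpha,\gamma-\mu)}w^{(\beta,\gamma-\mu)}.
\]
The exponents are integers, so this is a unit of
$\C[z^{\pm1},w^{\pm1},(z-w)^{-1}]$. Dividing by it turns (J) for $Y_M$ into
(J) for $Z$.
\end{proof}

\subsection{Equivalence of categories}

Spectral flow is defined by Li's operator \cite{L1}
\[
\Delta(\mu,z)=z^{\mu_{(0)}}
\exp\Bigl(-\sum_{n>0}\frac{\mu_{(n)}}{n}(-z)^{-n}\Bigr).
\]
The module $\sigma^*_\mu M$ is the space $M$ with the fields
$Y_M(\Delta(\mu,z)v,z)$.

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
The uniqueness in Proposition~\ref{prop:split} gives $\Omega(V^2)=V^1$, so
every $M'\in\cC_2^\mu$ equals $\cF_\mu(\Omega(M'))$. A Heisenberg module map
$\cF_\mu(M_1)\to\cF_\mu(M_2)$ has the form $\phi\otimes\mathrm{id}$ for a
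unique graded linear map $\phi$. By \eqref{eq:factor}, it is a $V^2$-module
map exactly when $\phi$ is a $V^1$-module map. So $\cF_\mu$ is an equivalence.
Proposition~\ref{prop:BRST} says that $\cG_\mu\cF_\mu\cong\mathrm{Id}$, so
$\cG_\mu$ is its quasi-inverse.

The operator $\Delta(\mu,z)$ acts only on the lattice factor of $V^2$. It
sends $h$ to $h+(\mu,h)z^{-1}$ and $e^\alpha$ to $z^{(\mu,\alpha)}e^\alpha$.
By \eqref{eq:lattice}, the shift $S_\mu$ is therefore an isomorphism
$\sigma_\mu^*V_L\to V_{\mu+L}$. It preserves $T$-characters, and so
$\mathrm{id}\otimes S_\mu$ is an isomorphism
$\sigma_\mu^*\cF_0(M)\to\cF_\mu(M)$.
\end{proof}

\section{The large level limit}\label{sec:limit}

We recall the definition of $W_\infty(\g_2)$ from \cite[Section 5]{CDS}. It
starts from the regular family $\mathcal W_\epsilon$ of principal
$W$-superalgebras of $\g_2$ of \cite[Section 3]{CL}, in which the level is
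proportional to $\epsilon^{-1}$. This family is freely generated by even
neutral fields of positive weight and two odd fields $\Gamma^\pm$ of charge
$\pm1$ and weight $(N+1)/2$. All its $\lambda$-brackets are divisible by
$\epsilon$.

By \cite[Theorem 3.5]{CL}, the scalar terms of $\epsilon^{-1}$ times the
brackets of the generators are given at $\epsilon=0$ by the nondegenerate
forms $\pm((\operatorname{ad}f)^{2k}b\,|\,a)$ on the lowest weight vectors of
the $(2k+1)$-dimensional $\mathfrak{sl}_2$-summands of $\g_2$. In particular
the scalar term of $\epsilon^{-1}[\Gamma^+{}_\lambda\Gamma^-]$ at $\epsilon=0$
is a nonzero multiple of $\lambda^N$.

Put $\epsilon=\eta^2$, replace $\Gamma^\pm$ by $X^\pm=\eta^{-1}\Gamma^\pm$,
keep the neutral generators, and set $\eta=0$. The result is $W^\infty(\g_2)$.
Its quotient by the ideal generated by the central elements of positive weight
is $W_\infty(\g_2)$, on which $\C^*$ acts through the charge.

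\begin{lemma}\label{lem:limit}
As charge-graded vertex superalgebras, $W_\infty(\g_2)\cong F_N$.
\end{lemma}

\begin{proof}
The bracket of a neutral generator with any generator is divisible by $\eta$,
so the neutral generators are central in $W^\infty(\g_2)$. Central elements of
positive weight generate a proper ideal. Hence $W_\infty(\g_2)$ is nonzero and
is generated by $X^\pm$. Their brackets are $\epsilon^{-1}$ times those of
$\Gamma^\pm$. Every nonconstant monomial in such a bracket contains a neutral
generator or a factor $\Gamma^\pm=\eta X^\pm$, and so vanishes in
$W_\infty(\g_2)$. The scalar terms that remain are \eqref{eq:FN}, with
$c\neq0$.
\end{proof}

\section{Proof of the duality}\label{sec:duality}

\subsection{Vectors of low weight}

Take $L=\Z J$ with $(J,J)=-1$, so that $L=\sqrt{-1}\Z$, $\bar L=\Z$ and
$T=\C^*$. The Fock module of charge $m$ is $\pi_{-mJ}$, and $J$ generates
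$\pi_0\subset W$.

\begin{lemma}\label{lem:low}
The algebra $W$ has the following properties.
\begin{enumerate}
\item A nonzero homogeneous vector of charge $m$ has weight at least $|m|N/2$.
\item $W$ is generated by $J$ and $G^\pm$.
\item Every neutral vector of weight at most $N$ lies in $\pi_0$.
\item $G^+_{(-1)}G^-\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (W1). For the other parts we first show that, after
rescaling $G^+$,
\begin{equation}\label{eq:Klein}
R_W=\C[j,x,y]/(xy-j^N).
\end{equation}
The relation $p_d$ in (W2) is neutral of weight $d\geq2$. So its linear part
is a multiple of $u_d$ if $d<N$, and is zero if $d=N$. By (W3) the tangent
space has dimension three, so all these multiples are nonzero. The relations
$p_d$ with $d<N$ therefore eliminate the $u_d$ one after another. The last
relation $p_N$ becomes a neutral polynomial of weight $N$ in $j,x,y$, that is,
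$\kappa\,xy+\kappa'j^N$. Since $R_W$ is a domain of dimension two,
$\kappa\kappa'\neq0$. This proves \eqref{eq:Klein}.

Part (4) follows because $xy\neq0$ in $R_W$. We prove (2) and (3) by induction
on the weight. By \eqref{eq:Klein}, a vector of weight $d$ is a normally
ordered polynomial in $J,G^\pm$ plus a sum of terms $(\partial a)_{(-1)}b$,
where $a,b$ are homogeneous and their weights add up to $d-1$. This gives (2).
If the vector is neutral, then the polynomial can be taken in $J$ alone, since
the neutral part of $R_W$ is $\C[j]$, and $a,b$ can be taken of opposite
charges. If also $d\leq N$, then (1) forces $a$ and $b$ to be neutral. By
induction they lie in $\pi_0$, which gives (3).
\end{proof}

\subsection{The duality theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The weights of $W$ are bounded below and $J_{(0)}$ is diagonalizable with
integer eigenvalues. So $W$ is a direct sum of Fock modules $\pi_{-mJ}$
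\cite[Theorem 1.7.3]{FLM}. Proposition~\ref{prop:split} gives a graded vertex
superalgebra $\Omega$ with
\[
W=(\Omega\otimes V_L)^{\C^*}.
\]
We show that $\Omega\cong F_N$.

\emph{Generators.} By Lemma~\ref{lem:low}(1), the positive modes of $J$ kill
$G^\pm$. Hence $G^\pm=X^\pm\otimes e^{\mp J}$, with $X^\pm\in\Omega$ of charge
$\pm1$. These vectors are odd, because $G^\pm$ is even and $e^{\mp J}$ is odd.
Let $\Omega'\subset\Omega$ be the subalgebra that they generate. Then
$(\Omega'\otimes V_L)^{\C^*}$ is a subalgebra of $W$ containing $J$ and
$G^\pm$. By Lemma~\ref{lem:low}(2) it is all of $W$, so $\Omega'=\Omega$.

\emph{Operator products.} By \eqref{eq:factor} and \eqref{eq:lattice}, up to
overall signs,
\begin{align}
Y(G^+,z)G^-&=Z(X^+,z)X^-\otimes z\,E^-_{-J}(z)e^0,\label{eq:pm}\\
Y(G^\pm,z)G^\pm&=Z(X^\pm,z)X^\pm\otimes z^{-1}E^-_{\mp J}(z)e^{\mp2J}.\notag
\end{align}
Let $\pr:W\to\Omega$ take the coefficient of the highest weight vector in each
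Fock module. Applying it, we find, again up to signs,
\[
X^+_{(n)}X^-=\pr\bigl(G^+_{(n-1)}G^-\bigr),\qquad
X^\pm_{(n)}X^\pm=\pr\bigl(G^\pm_{(n+1)}G^\pm\bigr).
\]
Let $n\geq0$. The vector $G^\pm_{(n+1)}G^\pm$ has charge $\pm2$ and weight
less than $N$, so it is zero by Lemma~\ref{lem:low}(1). The vector
$G^+_{(n-1)}G^-$ is neutral of weight $N-n$, so it lies in $\pi_0$ by
Lemma~\ref{lem:low}(3). Its projection is therefore zero for $n\neq N$ and a
multiple of $\vac$ for $n=N$. Thus $X^\pm$ satisfy \eqref{eq:FN} for some
$c\in\C$.

\emph{The scalar is nonzero.} If $c=0$, then $Z(X^+,z)X^-$ has no pole, and
\eqref{eq:pm} lies in $zW[[z]]$. Its constant term $G^+_{(-1)}G^-$ then
vanishes, contrary to Lemma~\ref{lem:low}(4).

Hence $\Omega\cong F_N$ as charge-graded vertex superalgebras. With
Lemma~\ref{lem:limit}, this proves \eqref{eq:main1}.
Proposition~\ref{prop:BRST} for $V^1=\Omega$ now gives \eqref{eq:main2} and
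the vanishing in all other degrees.
\end{proof}

The first statement below is the subregular case, in types $A$ and $B$, of
Arakawa's simplicity theorem \cite{Ar}. The second is
\cite[Corollary 1.3]{CDS}.

\begin{cor}
The algebra $W_{-h^\vee}(\g_1,\fsub)$ is simple, and
\[
W_{-2n}(\mathfrak{sl}_{2n},\fsub)\cong W_{-2n+1}(\mathfrak{so}_{2n+1},\fsub).
\]
\end{cor}

\begin{proof}
An ideal of $W$ is a subobject of $W=\cF_0(F_N)$ in $\cC_2^0$. Since $F_N$ is
irreducible over itself, Theorem~\ref{thm:cat} shows that it is $0$ or $W$.
Both algebras in the second statement are isomorphic to
$(F_{2n}\otimes V_{\sqrt{-1}\Z})^{\C^*}$.
\end{proof}

\begin{thebibliography}{CGNS}

\bibitem[A]{A} D.~Adamovi\'c, \emph{Lie superalgebras and irreducibility of
$A_1^{(1)}$-modules at the critical level}, Comm. Math. Phys. \textbf{270}
(2007), 141--161.

\bibitem[Ar]{Ar} T.~Arakawa, \emph{$W$-algebras at the critical level},
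Contemp. Math. \textbf{565} (2012), 1--13; arXiv:1111.6329.

\bibitem[Br]{Br} E.~Brieskorn, \emph{Singular elements of semi-simple
algebraic groups}, Actes du Congr\`es International des Math\'ematiciens
(Nice, 1970), Tome 2, 279--284.

\bibitem[CDS]{CDS} T.~Creutzig, X.~Dai and B.~Song, \emph{Feigin--Semikhatov
duality at the critical level}, arXiv:2607.02155.

\bibitem[CGN]{CGN} T.~Creutzig, N.~Genra and S.~Nakatsuka, \emph{Duality of
subregular $W$-algebras and principal $W$-superalgebras}, Adv. Math.
\textbf{383} (2021), 107685.

\bibitem[CGNS]{CGNS} T.~Creutzig, N.~Genra, S.~Nakatsuka and R.~Sato,
\emph{Correspondences of categories for subregular $W$-algebras and principal
$W$-superalgebras}, Comm. Math. Phys. \textbf{393} (2022), 1--60.

\bibitem[CL]{CL} T.~Creutzig and A.~R.~Linshaw, \emph{Trialities of
$W$-algebras}, Camb. J. Math. \textbf{10} (2022), 69--194; arXiv:2005.10234.

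\bibitem[DK]{DK} A.~De Sole and V.~G.~Kac, \emph{Finite vs affine
$W$-algebras}, Jpn. J. Math. \textbf{1} (2006), 137--261.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, \emph{Generalized vertex algebras
and relative vertex operators}, Progr. Math. \textbf{112}, Birkh\"auser, 1993.

\bibitem[DJM]{DJM} J.~Dunbar, N.~Jing and K.~C.~Misra, \emph{Realization of
$\widehat{\mathfrak{sl}}_2(\C)$ at the critical level}, arXiv:1307.7896.

\bibitem[FF]{FF} B.~Feigin and E.~Frenkel, \emph{Affine Kac--Moody algebras at
the critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A
\textbf{7}, Suppl. 1A (1992), 197--215.

\bibitem[FS]{FS} B.~Feigin and A.~Semikhatov, \emph{$W_n^{(2)}$ algebras},
Nuclear Phys. B \textbf{698} (2004), 409--449.

\bibitem[FB]{FB} E.~Frenkel and D.~Ben-Zvi, \emph{Vertex algebras and
algebraic curves}, 2nd ed., Math. Surveys Monogr. \textbf{88}, Amer. Math.
Soc., 2004.

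\bibitem[FGZ]{FGZ} I.~Frenkel, H.~Garland and G.~Zuckerman,
\emph{Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA
\textbf{83} (1986), 8442--8446.

\bibitem[FLM]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex
operator algebras and the Monster}, Academic Press, 1988.

\bibitem[KW]{KW} V.~G.~Kac and M.~Wakimoto, \emph{Quantum reduction and
representation theory of superconformal algebras}, Adv. Math. \textbf{185}
(2004), 400--458.

\bibitem[LL]{LL} J.~Lepowsky and H.~Li, \emph{Introduction to vertex operator
algebras and their representations}, Progr. Math. \textbf{227}, Birkh\"auser,
2004.

\bibitem[LW]{LW} J.~Lepowsky and R.~L.~Wilson, \emph{The structure of standard
modules, I}, Invent. Math. \textbf{77} (1984), 199--290.

\bibitem[L1]{L1} H.~Li, \emph{The physics superselection principle in vertex
operator algebra theory}, J. Algebra \textbf{196} (1997), 436--457.

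\bibitem[L2]{L2} H.~Li, \emph{On abelian coset generalized vertex algebras},
Commun. Contemp. Math. \textbf{3} (2001), 287--340; arXiv:math/0008062.

\bibitem[P]{P} A.~Premet, \emph{Special transverse slices and their enveloping
algebras}, Adv. Math. \textbf{170} (2002), 1--55.

\bibitem[Sl]{Sl} P.~Slodowy, \emph{Simple singularities and simple algebraic
groups}, Lecture Notes in Math. \textbf{815}, Springer, 1980.

\end{thebibliography}

\end{document}
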